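\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}

\title{Harmonic maps into manifolds with no focal points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A map from a compact manifold with nonnegative Ricci curvature into a compact manifold with no focal points is known to be totally geodesic exactly when it minimizes energy in its homotopy class. It is shown that ``minimizes energy'' cannot be weakened to ``is harmonic'': in each dimension at least seven, some closed manifold with no focal points contains a flat minimal torus that is not totally geodesic. The weakening is valid when the target has dimension at most three, or when the rank of the image of the fundamental group is within two of that dimension. For analytic targets and Abelian image, local minimality suffices.
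\end{abstract}

\maketitle

\section{Introduction}

A map $u:M\to N$ between Riemannian manifolds is \textbf{totally geodesic} if $\nabla du=0$ and \textbf{harmonic} if the trace of $\nabla du$ vanishes. Eells--Sampson \cite{ES} proved that the two conditions agree when $M$ is compact with nonnegative Ricci curvature and $N$ has nonpositive curvature. Hartman \cite{Ha} showed that such maps minimize energy in their homotopy classes. Dibble \cite{D2}, building on \cite{D1}, extended much of this to complete targets with no focal points. If a homotopy class contains a totally geodesic map, as every class does when $N$ is compact, then its totally geodesic maps form a path-connected set and are exactly its energy minimizers.

That theorem leaves open whether the energy has any other critical points, that is, whether the full rigidity theorem of Eells--Sampson holds without focal points. The main result of this paper is that it does not.

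\begin{theorem}\label{example}
In every dimension at least seven, there is a closed smooth Riemannian manifold with no focal points that contains an embedded, flat, minimal two-torus that is not totally geodesic.
\end{theorem}

\noindent The inclusion of this torus is a harmonic map from a flat manifold. By \cite{D2}, it is homotopic to a totally geodesic map of smaller energy. So Hartman's conclusion also fails, and the heat flow need not reach a totally geodesic map. On the other hand, the minimizing hypothesis of \cite{D2} can be removed or weakened in the following cases.

\begin{theorem}\label{rigidity}
Let $M$ be compact and connected with nonnegative Ricci curvature, $N$ complete with no focal points, and $u:M\to N$ a harmonic map homotopic to a totally geodesic map. Let $m$ be the rank of the virtually Abelian group $u_*\pi_1(M)$. Then $u$ is totally geodesic if either of the following holds:\\
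\textbf{(a)} $\dim N\le\max\{3,m+2\}$;\\
\textbf{(b)} $N$ is real analytic, $u_*\pi_1(M)$ is Abelian, and $u$ is a local minimum of the energy in the $C^\infty$ topology.
\end{theorem}

\noindent Whether Theorem \ref{example} holds in dimensions four, five and six is not decided here.

\subsection*{Organization of the paper}
Section 2 recalls earlier methods and describes the construction. Section 3 treats Busemann functions, Hessian comparison, the closing of a convex domain, and a linear model. Section 4 proves Theorem \ref{rigidity} and then Theorem \ref{example}.

\section{Convexity methods}

The rigidity in \cite{ES} comes from integrating the Bochner identity for a harmonic map,
\begin{equation}\label{bochner}
\tfrac12\Delta|du|^2=|\nabla du|^2+\sum_i\langle du(\mathrm{Ric}\,e_i),u_i\rangle-\sum_{i,j}\langle R(u_i,u_j)u_j,u_i\rangle,
\end{equation}
where $u_i=du(e_i)$. Gulliver \cite{Gu} showed that a manifold with no focal points may have some positive curvature, so the last term has no sign. Existence theory survives (see the work of Xin and Li--Zhu discussed in \cite[Section 2]{D2}), as does the principle that harmonic maps pull convex functions back to subharmonic ones \cite{Go}.

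Applied to Busemann functions, that principle shows that a harmonic torus must be tangent to null directions of a whole circle of horospheres. An example must therefore lie exactly on the boundary of the class of metrics with no focal points. The construction starts from a model with a linear reduced geodesic flow and adds two strongly repelling directions. The second fundamental form of one torus is then changed within a thin layer. A coupling to the new directions compensates for the convexity this removes, and seven parameters are adjusted to make the borderline conditions exact.

\section{Preliminaries}

Manifolds are smooth. Vectors and covectors are identified, and a metric is often given by its Hamiltonian $H=\frac12|\cdot|^2$. A quadratic form and its polarization share a symbol. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Busemann functions}

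Let $\hat N$ be complete and simply connected with no focal points. Squared distance functions have positive definite Hessian, and Busemann functions are $C^2$ and convex. Two geodesics at bounded distance, called \textbf{parallel}, bound a totally geodesic flat strip \cite{Es,OS}. By convexity, the downward gradient lines of a Busemann function stay at bounded distance from its ray.

\begin{lemma}\label{busemann}
Let $F\cong\R^m$ be a flat in $\hat N$ with origin $o$, and $b_\xi$ the Busemann function of the ray from $o$ in the direction $\xi$.\\
\textbf{(a)} If an isometry $g$ translates $F$ by $a$, then $b_\xi\circ g=b_\xi-a\cdot\xi$.\\
\textbf{(b)} Let $\xi_i$ be an orthonormal basis, $P_i$ the union of the geodesics parallel to $\R\xi_i$, and $\rho=d(o,\cdot)^2-\sum b_{\xi_i}^2$. On $\bigcap P_i$ one has $\rho=d(F,\cdot)^2$. If $e$ is tangent to a curve in $\bigcap P_i$, then $\Hess\rho(e)\ge0$, with equality only if $e$ is in the span of the $\nabla b_{\xi_i}$.
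\end{lemma}

\begin{proof}
On $F$, the function $d(x,\cdot)$ is convex and differs from $|\cdot|$ by a bounded amount. Its gradient at $T\xi+O(1)$ therefore tends to $\xi$, which gives (a).

By the flat strip theorem, $P_i=\{b_{\xi_i}+b_{-\xi_i}=0\}$ is convex and splits off a line with coordinate $b_{\xi_i}$. For $j\ne i$, the functions $b_{\pm\xi_j}$ are convex and bounded on these lines, hence constant on them. So $\bigcap P_i$ is a convex product $P\times\R^m$, on which $\rho$ is the squared distance from $o$ in $P$. Thus $\Hess\rho(e)\ge c(|e|^2-\sum db_{\xi_i}(e)^2)$, locally uniformly, for directions $e$ of chords. The same holds for their limits.
\end{proof}

\subsection{Hessian comparison}

Let $\gamma:[-T,0]\to N$ be a geodesic with final velocity $V$. Define
\[
Q_\gamma(J)=\inf\int_{-T}^0\big(|\nabla Y|^2-\langle R(Y,\dot\gamma)\dot\gamma,Y\rangle\big)\,dt,\qquad A_\gamma(J)=Q_\gamma(J^\perp),
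\]
where $Y(-T)=0$, $Y(0)=J$, and $J^\perp$ is the part of $J$ normal to $V$. Then $Q_\gamma\ge A_\gamma$, and both decrease when $\gamma$ is extended backward. Without conjugate points, $A_\gamma$ is $|V|$ times the Hessian of the distance from $\gamma(-T)$. There are no focal points if and only if every $A_\gamma$ is positive definite on $V^\perp$.

Suppose $F_t$ solves $\partial_tF+H(dF)=0$ near $\gamma|_{[t_0,0]}$, with $dF=\dot\gamma$ along $\gamma$, and put $U=\Hess F_t$. A covector field $\omega$ along $\gamma$ is \textbf{adapted} if $\omega(Y)$ is constant whenever $\nabla Y=UY$.

\begin{lemma}\label{comparison}
Let $\omega$ be adapted and $g\in[0,\infty]$. If $Q_{\gamma|[-T,t_0]}\ge U+g\omega^2$ at time $t_0$, then
\[
Q_\gamma\ge U+\Big(g^{-1}+\int_{t_0}^0|\omega|^2\Big)^{-1}\omega^2 .
\]
If $t_0=-T$, this holds with $g=\infty$.
\end{lemma}

\begin{proof}
Since $U$ solves the Riccati equation, the index form on $[t_0,0]$ equals $U(Y)|_{t_0}^0+\int|\nabla Y-UY|^2$. Also $\frac{d}{dt}\omega(Y)=\omega(\nabla Y-UY)$. Apply the Cauchy--Schwarz inequality.
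\end{proof}

\noindent Bounds for two covector fields will be combined by averaging.

\subsection{Closing a convex domain}

The following is obtained by Ontaneda in the proof of Theorem A of \cite[Section 11]{On}, by hyperbolizing a manifold with one cone point. See also \cite{Be}.

\begin{theorem}[Ontaneda]\label{ontaneda}
Let $(Z,g_Z)$ be a closed Riemannian manifold that bounds and has $\mathrm{Wh}(\pi_1Z)=0$. For arbitrarily large $s_1$, there is a compact negatively curved manifold whose boundary $Z\times\{s_1\}$ has a collar $Z\times[s_1,s_1+1]$ with metric $ds^2+\sinh^2(s)g_Z$.
\end{theorem}

\noindent The idea of the next lemma, a collar in which the curvature quickly becomes very negative, is used for Anosov flows by Chen--Erchenko--Gogolev \cite{CEG}.

\begin{lemma}\label{closing}
Let $\mathcal D\subset\operatorname{int}\mathcal D^+$ be compact Riemannian domains, with $\partial\mathcal D$ connected, strictly convex, and of trivial Whitehead group. Suppose $A_\gamma>0$ on $V^\perp$ for all geodesics in $\mathcal D^+$, and $A_\gamma\ge c|J^\perp|^2$ for those of unit speed that end on $\partial\mathcal D$. Then $\mathcal D$ embeds isometrically in a closed manifold of the same dimension with no focal points.
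\end{lemma}

\begin{proof}
Write the metric as $dt^2+g_t$ on an outer collar $0\le t\le t_0$ with strictly convex level sets. Extend $g_t$ to $t\geq0$ so that it is eventually constant. Take $\kappa$ large and then $t_1$ small. Choose a smooth convex $f$ that equals $1$ for $t\le0$ and is a multiple of $\sinh(\kappa(t-t_1)+1)$ for $t\ge t_1$.

By the Gauss, Codazzi and Riccati equations, $dt^2+f^2g_t$ has curvature at most $-\kappa^2/2$ for $t\ge t_1$, and at most $C$ for $0\le t\le t_1$. Here $C$ is independent of $\kappa$ and $t_1$. The level sets in $[0,t_1]$ remain uniformly convex, so each passage through that region takes time $O(\sqrt{t_1})$. After scaling, Theorem \ref{ontaneda} caps off the end with negative curvature.

Follow the least eigenvalue $\lambda$ of $A_\gamma$ on $V^\perp$ along a unit speed geodesic. It satisfies $\dot\lambda\ge-\lambda^2-K$, where $K$ bounds the curvature above. Hence it stays positive in negative curvature, is at least $\kappa/2$ on reaching $t=t_1$ from outside, and is at least $\kappa/4$ on reaching $\mathcal D$. The last bound also holds for geodesics starting in $0<t\le t_1$. It exceeds the Hessian, in the original metric, of the distance from the point $t_0/2$ earlier. By the hypotheses, $\lambda$ stays positive in $\mathcal D$ and is at least $c$ on leaving. It is then at least $c/2$ up to $t=t_1$, and the argument repeats.
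\end{proof}

\subsection{A linear model}

Identify $\R^2$ with $\C$, and denote Euclidean inner products by a dot. Use coordinates $\theta\in\C$ and $n=(n_1,n_2)\in\R\times\C$, with momenta $p$ and $k=(k_1,k_2)$. Put
\[
Dn=(n_1,4n_2),\quad \phi=\tfrac12n\cdot Dn,\quad a_pn=(-2p\cdot n_2,\tfrac12n_1p),\quad L_p=|p|D-a_p,
\]
\[
H_Y=\frac{|p|^2}{2\eps^2}+\tfrac12|k|^2-k\cdot a_pn-\tfrac12|p|^2|Dn|^2,\qquad\Lambda=2\eps^2H_Y .
\]
For small $\eps$, this is a metric on $Y=\{\phi\le1\}$. It is invariant under translations of $\theta$ and under $O(2)$ acting on $\theta$ and $n_2$. For a vector $J$, write $v$ for its momentum $p$ and $X$ for its $n$-velocity. Then $|J|^2$ is comparable to $\eps^{-2}|v|^2+|X|^2$.

The matrix $Da_p$ is skew. So the functions $b_\xi=\xi\cdot\theta+\phi$, for $|\xi|=1$, satisfy $\Lambda(db_\xi)=1$. Along a geodesic, $p$ is constant and $z=k-|p|Dn$ satisfies
\begin{equation}\label{linear}
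\dot n=L_pn+z,\qquad\dot z=-L_p^Tz .
\end{equation}
The eigenvalues of $L_\xi$ are $\lambda_1=(5-\sqrt5)/2$, $\lambda_2=(5+\sqrt5)/2$ and $4$. Note that $\lambda_2>2\lambda_1$. Let $z_1$ be a unit $\lambda_1$-eigenvector of $L_\xi^T$. For $\xi=1$, it is a multiple of $(1,2-2\lambda_1)\in\R\times\R$.

Along the geodesic with initial vector $J$,
\begin{equation}\label{bdot}
\dot b_\xi=k\cdot L_\xi n+(\eps^{-2}-|Dn|^2)\,\xi\cdot v .
\end{equation}
Take $\xi=1$ and $v=it$. Write $X=(X_1,X_2,X_3)$ and $tn=(m_1,m_2,m_3)$ in real coordinates. Differentiating again shows that $\Hess b_1(J)$ is the sum of the forms with matrices
\[
\begin{pmatrix}1&3/4&-5\\3/4&4&-2\\-5&-2&80\end{pmatrix},\qquad
\begin{pmatrix}4&5/4&1/2\\5/4&5/4&-11/4\\1/2&-11/4&64\end{pmatrix}
\]
in $(X_1,X_2,m_3)$ and $(X_3,m_1,m_2)$. Their leading minors are $1,\frac{55}{16},186$ and $4,\frac{55}{16},186$. Since $\nabla b_\xi$ is a null vector of $\Hess b_\xi$,
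\begin{equation}\label{hessb}
\Hess b_\xi(J)\ge c\big(|X-(\xi\cdot v)L_\xi n|^2+|n|^2(i\xi\cdot v)^2\big).
\end{equation}
In particular, $\Hess\phi=\frac12(\Hess b_\xi+\Hess b_{-\xi})$ is positive definite where $n\ne0$.

For a vector $V=(p,k)$ with $p=|p|\xi$, put $U=\Hess(|p|b_\xi+z\cdot n)$, with $z$ held constant, and $A^0(J)=U(J^\perp)$.

\begin{lemma}\label{model}
Let $\gamma$ be a geodesic in $Y$ of duration $T$ and final velocity $V$. For small $\eps$, the following hold, with constants independent of $\eps$ in (a) and (b).\\
\textbf{(a)} $|k|\le C(|p|+1/T)$ along $\gamma$, and $Q_\gamma\ge U+e^{-C(1+|p|T)}|J|^2/T$. If $|p|T\le1$, then $Q_\gamma\ge c|J|^2/T$.\\
\textbf{(b)} If $|p|=1$ and $T\ge1$, then the final value of $z$ is $O(e^{-\lambda_1T})z_1+O(e^{-\lambda_2T})$, and
\[
Q_\gamma\ge U+ce^{-2\lambda_1T}\omega_1^2+c\eps^2T^{-1}\omega_2^2,
\]
where $\omega_1=z_1\cdot dn$, $\omega_2=i\xi\cdot d\theta+l\cdot dn$, and $|l|\le CTe^{-\lambda_1T}$.\\
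\textbf{(c)} If $\Lambda(V)=1$, then $A_\gamma\ge c\big(|n|^2+(1+T)^{-1}\big)|J^\perp|^2$.
\end{lemma}

\begin{proof}
A larger $|k|$ would carry $n$ out of $Y$ along a nearly straight line. Up to a function of $t$, the function $|p|b_\xi+z(t)\cdot n$ solves the Hamilton--Jacobi equation, so Lemma \ref{comparison} applies. Moreover
\[
\Hess(z\cdot n)(J)=O\big(|z||v|(|v|+|X|)\big)=O(\eps|z||J|^2).
\]
Thus $\|U\|T\le C(1+|p|T)$, which bounds the growth of all adapted covectors. Together with $\Hess b_\xi\ge0$, this gives (a).

The bound on $z$ in (b) follows from \eqref{linear}. The field $e^{-\lambda_1t}z_1\cdot dn$ is adapted. So is $i\xi\cdot d\theta+l(t)\cdot dn$ when $\dot l=-L_\xi^Tl+a_{i\xi}^Tz$. Taking $l(-T)=0$ gives the bound on $l(0)$, and the squared norm of this field is $O(\eps^{-2})$. This proves (b).

For (c), part (a) leaves the case $|p|=1$, $T\ge1$. If $J\perp V$, then \eqref{bdot} gives $|\xi\cdot v|\le C\eps^2(|X|+|n||v|)$. So $\Hess b_\xi(J)\ge c(|X|^2+|n|^2|v|^2)$. Also
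\[
\eps^2\omega_2(J)^2\ge c\eps^{-2}|v|^2-C\eps^2|X|^2.
\]
These two bounds absorb $\Hess(z\cdot n)=O(e^{-\lambda_1T}|v|(|v|+|X|))$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Lift the totally geodesic map to the universal covers. By the Cheeger--Gromoll theorem \cite{CG}, as in \cite[Section 3.5]{D2}, its image is an $m$-dimensional flat $F$. After $M$ is replaced by a finite cover, $G=u_*\pi_1(M)$ acts on $F$ by a lattice of translations. In case (b) no cover is needed, since an Abelian crystallographic group consists of translations.

Let $\hat u$ be the corresponding lift of $u$. By Lemma \ref{busemann}(a), $d(b_\xi\circ\hat u)$ descends to $M$. Its divergence is $\sum\Hess b_\xi(u_i)\ge0$ and has integral zero. So this form is harmonic, hence parallel, and $\Hess b_\xi(u_i,\cdot)=0$. The latter says that $V_\xi=\nabla b_\xi\circ\hat u$ is a parallel section of $u^*TN$.

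It suffices to show that every $\hat u(y)$ lies on a geodesic parallel to $\R\xi$, for every $\xi$. For then $\rho\circ\hat u$ from Lemma \ref{busemann}(b) is subharmonic on $M$. It follows that $du=\sum d(b_{\xi_i}\circ\hat u)\,V_{\xi_i}$, which is parallel. This includes the case $m=0$.

(a) Let $m\ge1$, so that $\dim N\le m+2$. Let $E$ be the span of the $V_\xi$. The linear map $V\mapsto[\langle V,du\rangle]\in H^1(M;\R)$ sends $V_\xi$ to a class that depends linearly and injectively on $\xi$. So $\dim E\ge m$. If $\dim E=m$, the map is injective on $E$ and $V_{-\xi}=-V_\xi$. The geodesic tangent to $V_\xi$ is then parallel to $\R\xi$. Otherwise $E$ has codimension at most one. The skew maps $R(u_i,u_j)$ annihilate $E$, so they vanish, and \eqref{bochner} gives $\nabla du=0$.

(b) Let $g\in G$ translate $F$ by $a\xi$, where $a>0$, and put $u_t=\exp(-tV_\xi)$. The Jacobi fields $J=du_t(e)$ satisfy $\nabla_tJ=-\Hess b_\xi\,J$, so their norms do not increase for $t\geq0$. By local minimality, they are parallel for small $t\ge0$. By analyticity, they are parallel for all $t\in\R$. Hence the geodesics $\gamma_y(t)=\hat u_t(y)$ are mutually parallel. The geodesics $g^{-j}\gamma_y(ja+\cdot)$ are parallel to $\gamma_y$ and subconverge to a geodesic parallel to $\R\xi$. So $\gamma_y$ is parallel to $\R\xi$. Such directions $\xi$ are dense, and the conclusion passes to limits.
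\end{proof}

\subsection{A coupling}

The torus will lie over $n_0=(1,0)$. Near $n_0$, define functions of the momenta by
\[
\eta=k_2-4k_1n_2/n_1,\qquad q=|p|^2-k_1^2/n_1^2.
\]
Both vanish on every $db_\xi$. A vector at $n_0$ is \textbf{tangential} if $k_1=0$. It is then a sum $K_v+\alpha$, where $K_v$ has $(p,\eta)=(v,v/2)$ and zero $n$-velocity, and $\alpha$ has $(p,\eta)=(0,\alpha)$. Put
\[
\Theta_0=q+|\eta|^2,\qquad\Theta_1=|\eta|^2-p\cdot\eta+q/4,
\]
so that $\Theta_1(K_v+\alpha)=|\alpha|^2$. By $O(2)$-invariance, some combination $B$ of $q$, $p\cdot\eta$ and $|\eta|^2$ agrees with $\Hess\phi$ on tangential vectors. One has $B(K_v)=\frac54|v|^2$.

Fix a smooth nondecreasing $\varrho$ with $\varrho(r)=0$ for $r\le-3$ and $\varrho(r)=1$ for $r\ge-2$. For $0<c_0\le1$, define a $\C$-valued quadratic form by
\[
\Gamma(r)=\varrho(r)\big(c_0\eta^2-4\beta c_0^{-1}r\,p\eta\big),
\]
where the products are complex. Write $\sigma=\dot n_1$. Let $V$ be a vector at $n_0$ with $\sigma>0$, and put $\lambda=\Lambda(V)^{1/2}$. Let $A=A_\gamma$, where $\gamma$ is the maximal geodesic in $\{\phi\le\frac12\}$ ending with $V$. That geodesic is infinite only if $V$ is a multiple of some $\nabla b_\xi$, and then set $A=|p|\Hess b_\xi$. Define
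\begin{align*}
f(r)&=\int_0^\infty e^{-\lambda t}\,\Gamma(r-\sigma t)(V)\,dt,\\
P_V(v)&=A(K_v)-\sigma B(K_v)+f(0)\cdot\Gamma(0)(K_v)-\lambda^{-1}|\Gamma(0)(K_v,V)|^2 .
\end{align*}
Define $P_V^0$ in the same way with $A^0$ in place of $A$. Write $V_*=\nabla b_1$ and $v=v_1+iv_2$.

\begin{lemma}\label{coupling}
One may fix $c_0$, $\eps$ and $\beta=\beta_0>\frac52$ so that the following hold.\\
\textbf{(a)} $P_V$ is positive definite unless $V$ is a multiple of some $\nabla b_\xi$.\\
\textbf{(b)} For $V$ near $V_*$ with $p=1$, one has $P_V^0(1)\ge c|z|^2$. Also $A\ge A^0+G$ for a bounded form $G\ge0$ with $P^0_V(v)+\frac12G(K_v)\ge c|z|^2|v|^2$.\\
\textbf{(c)} The derivative of $P^0_V(1)$ at $V_*$ in the direction $z_1$ has nonzero derivative with respect to $\beta$.
\end{lemma}

\begin{proof}
The value $\beta_0$ chosen below lies in $(\frac52,5)$. First let $|k|\ge\Pi|p|$ for a large constant $\Pi$, and put $\mu=\min\{\eps^{-1},|k|/|p|\}$. Then $T\le C/|k|$ and $|K_v^\perp|\ge c\mu|v|$. So Lemma \ref{model}(a) gives $A(K_v)\ge c|k|\mu^2|v|^2$. The other terms of $P_V$ are $O(|k|\mu|v|^2)$, uniformly in $c_0$. Fix $\Pi$ so that $P_V>0$ here for all small $\eps$.

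By symmetry, it remains to treat $p=1$ and $|k|\le\Pi$, where $z=(\sigma-1,\eta)$. One computes
\[
U(K_v)=\sigma B(K_v),\qquad U(V,J)=X\cdot L_1^Tz,\qquad \langle K_v,V\rangle=(\eps^{-2}-\tfrac54)v_1.
\]
Writing $\eta=\eta_1+i\eta_2$, it follows that
\begin{equation}\label{P0}
P^0_V(v)=\kappa Ev_1^2+\psi\,\eta\cdot v^2+\tfrac14c_0^2\big(\vartheta\,\eta^2\cdot v^2-\lambda^{-1}|\eta|^2|v|^2\big),
\end{equation}
where
\begin{gather*}
E=(\sigma-1)^2+4|\eta|^2+(\tfrac32\sigma-4)\eta_1,\qquad\kappa=(1-\tfrac54\eps^2)^2\lambda^{-4},\\
\psi=\beta\sigma\int_0^\infty te^{-\lambda t}\varrho(-\sigma t)\,dt,\qquad\vartheta=\int_0^\infty e^{-\lambda t}\varrho(-\sigma t)\,dt.
\end{gather*}
Choose $\beta_0$ so that $\psi=\frac52\kappa$ at $V_*$. There the integral in $\psi$ lies in $[1-3e^{-2},1)$, so $\frac52<\beta_0<5$ for small $\eps$. Then $P^0_V(1)$ has zero gradient at $V_*$. Part (c) is clear from \eqref{P0} and the form of $z_1$.

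Set $\eps=0$ in these formulas, so that $\kappa=\lambda=1$, and let $\nu=(\psi-\frac52)/(\sigma-1)$. Then
\[
E+\psi\eta_1=(\sigma-1)^2+4|\eta|^2+(\nu+\tfrac32)(\sigma-1)\eta_1.
\]
The function $\psi/\sigma$ decreases from $\beta_0$, with negative derivative for $\sigma>0$, and equals $\frac52$ at $\sigma=1$. So $\nu\le\frac52-c\sigma$. Since $\sigma\psi$ increases, $\nu\ge-5$ for $\sigma\ge\frac12$. Since $\psi\le\beta_0\sigma$, one has $\nu>0$ for $\sigma\le\frac12$. Hence $|\nu+\frac32|\le4-c\sigma$, and $E+\psi\eta_1\ge c\sigma|z|^2$. At $\sigma=0$ this function equals $4|\eta-\frac12|^2$. It is therefore at least $c(\sigma+|\eta-\frac12|^2)|z|^2$.

The difference between $P^0_V(1)$ and this function is $O(c_0^2+\eps^2)$ in $C^2$. Its value and gradient vanish at $V_*$, and its value and $\eta$-gradient vanish at $(\sigma,\eta)=(0,\frac12)$. So for small $c_0$ and $\eps$,
\begin{equation}\label{P11}
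P_V^0(1)\ge c\sigma|z|^2 .
\end{equation}

Let $T\ge T_1$, with $T_1$ large and independent of $\eps$. Lemma \ref{model}(b) gives $A\ge A^0+G$, where
\[
G(J)=ce^{-2\lambda_1T}\omega_1(J^\perp)^2+c\eps^2T^{-3}\omega_2(J^\perp)^2.
\]
Here $\omega_1(K_v^\perp)$ is a multiple of $v_1$ whose coefficient is bounded away from zero, because $z_1\cdot L_1n_0\neq0$. Also $\omega_2(K_v^\perp)=(\eps^{-2}-\frac54)v_2+O(Te^{-\lambda_1T})v_1$. So
\[
G(K_v)\ge ce^{-2\lambda_1T}v_1^2+c\eps^{-2}T^{-3}v_2^2.
\]
In \eqref{P0}, the coefficient of $v_1v_2$ is $O(\eta_2)=O(e^{-\lambda_2T})$, and that of $v_2^2$ is $O(e^{-\lambda_1T})$. This proves (b), and (a) in this range.

If $T\le T_1$, then $|z|\ge c$. Also $T\le C\sigma$, since $\Hess\phi>0$ near $n_0$. Lemma \ref{model}(a) adds $c\eps^{-2}v_2^2/\sigma$ to $P^0_V$, while $P^0_V(v)\ge c\sigma v_1^2-C|v||v_2|$ by \eqref{P11}. The sum is positive definite for small $\eps$.
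\end{proof}

\noindent From now on $c_0$ and $\eps$ are fixed, and constants may depend on them.

\subsection{The metric}

Let $\ell>0$ be small and $\delta=\ell^4$. Write $n=n_0+\delta(r,y)$ and $\hat r=r/\ell$. Add a coordinate $x\in\C$ with momentum $\delta^2\zeta$. The rotation $e^{i\alpha}$ acts on $x$ by $e^{2i\alpha}$, and complex conjugation acts on all complex coordinates.

Fix a smooth $w$ with $w=0$ on $(-\infty,-4]$, $w''>0$ on $(-4,\infty)$, and $w'(0)=1$. Fix an even $\chi_1\ge0$, supported in $[-\frac14,\frac14]$, nonincreasing in $|s|$, and equal to $1-s^2$ near $0$. For constants $m_1,m_2,x_0$ chosen below, put
\begin{gather*}
\chi=\chi_1(\hat r)\chi_1(|y|)\chi_1(|x|/x_0),\qquad\Theta=m_1\Theta_0+m_2\Theta_1,\\
\Omega(x)=m_1\Theta_0+B+(c_0-8\beta/c_0)\,x\cdot\eta^2 .
\end{gather*}
Let $\chi_2$ be an $O(2)$-invariant cutoff, equal to $1$ near the origin and supported where $|\hat r|,|y|,|x|/x_0\le\frac14$. For small $\tau\in\R^7$, let $\beta=\beta_0+\tau_7$ and
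\begin{align*}
W_\tau={}&\ell\chi_2(\hat r,y,x)\big(\tau_1\hat r|\eta|^2+\tau_2\hat r\,p\cdot\eta+\tau_3\hat r^2|\eta|^2+\tau_4\hat r\,x\cdot\eta^2\big)\\
&+\chi_2(r,y,x)\big(\tau_5|y|^2|\eta|^2+\tau_6\,y^2\cdot\eta^2\big).
\end{align*}
The metric is given by
\begin{gather*}
H=H_Y+\delta\big(\tfrac12|\zeta|^2-W\big),\\
W=\tfrac12|x|^2\Lambda+x\cdot\Gamma(r)+w(r)\Theta-\ell\,\Omega(x)\int_{-\infty}^{\hat r}\chi\,d\hat r+W_\tau ,
\end{gather*}
on the domain
\[
\mathcal D^+=\{\Phi\le\tfrac12+\delta\ell,\ |x|\le x_1\},\qquad\Phi=\phi+\tfrac12\delta^2|x|^2 .
\]
It is invariant under $O(2)$ and translations of $\theta$. Since $\eta$ and $q$ vanish on $db_\xi$, the functions $\hat b_\xi=\xi\cdot\theta+\Phi$ satisfy $2\eps^2H(d\hat b_\xi)=1$ exactly.

The \textbf{layer} is the part of $\mathcal D^+$ where $r\ge-4$. There $r\le\ell$ and $|n-n_0|=O(\delta^{1/2})$. Outside the layer, $W=\frac12|x|^2\Lambda$. The \textbf{core} is the part where $r\ge-\frac14$ and $|y|,|x|/x_0\le\frac14$. It contains the supports of the last two terms of $W$.

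A vector is written $(J,\zeta)$, with $J$ its $Y$-component, and is measured by $|J|^2+|\zeta|^2$. Geodesics are normalized by $2\eps^2H=1$. In the time $s=t/\delta$, they satisfy $x'=\zeta$ and $\zeta'=W_x$. Hence
\[
\Hess(\tfrac12\delta^2|x|^2)=|\zeta|^2+x\cdot W_x(J).
\]
Fix $x_1$ so large that this is positive definite for $|x|\ge x_1-1$.

\subsection{Crossing the layer}

Let $S$ be a local function on $Y$ with $\Lambda(dS)=1$. Suppose that, at a point with $r=-4$, its gradient $V$ has $\sigma$ bounded below by a positive constant and its Hessian $A$ is bounded. Continue $S+\frac12\delta^2|x|^2$ along its gradient lines as a solution $F$ of $2\eps^2H(dF)=1$. The gradient of $F$ is a null vector of $\Hess F$, so it suffices to evaluate $\Hess F$ on vectors with zero $r$-velocity.

\begin{lemma}\label{crossing}
As $\ell,\tau\to0$, on such vectors $\Hess F$ differs by a uniform $o(1)$ from
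\begin{equation}\label{limit}
\cQ(J,\zeta)=A(J)+\sigma\big(w'\Theta-\chi\Omega(x)\big)(J)+Z(J)+|\zeta-W^0_x(J,V)|^2,
\end{equation}
where $W_x^0=x\Lambda+\Gamma(r)$ and
\[
Z(J)=\sigma x\cdot\Gamma'(J)+(x+f)\cdot W^0_x(J)-|W^0_x(J,V)|^2 .
\]
For bounded $(\hat r,y)$, $\Hess F$ is smooth in $(\ell,\tau,\hat r,y,x,V,A)$ up to $\ell=0$. The continuation is uniformly Lipschitz in the initial momentum and Hessian.
\end{lemma}

\begin{proof}
Write the $Y$-momentum as $dS+\delta\kappa$, and use the variables $(\theta/\delta,y,x,\kappa,\zeta)$. Take $r$ as the independent variable for $\hat r\le-\frac14$, and $\hat r$ afterward. Hamilton's equations are then regular at $\ell=0$. So the maps between level sets of $r$, and with them the stated Hessians, depend smoothly on all the data.

Write $F=S+\delta^2h$. For $\ell=\tau=0$ the equations are the characteristic equations of
\[
\sigma h_r+\tfrac12|h_x|^2=W(V).
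\]
The solution is independent of $(\theta,y)$ and has $h_x=x+f$. Along the geodesic with initial vector $(J,\zeta)$,
\[
\dot F=\langle dS,J\rangle+\delta\big(\partial_Jh+h_x\cdot\zeta-2W(J,V)\big)+O(\delta^2),
\]
where $\partial_J$ differentiates in the rescaled coordinates. When $J$ has zero $r$-velocity, a second differentiation gives, in the limit,
\begin{equation}\label{second}
A(J)+\partial_VW(J)+h_x\cdot W_x(J)+|\zeta|^2-2W_x(J,V)\cdot\zeta .
\end{equation}
This is \eqref{limit}.
\end{proof}

\noindent For a vector $J$ at $n_0$, let $I(J)=-\Gamma(0)(J)\cdot\Gamma'(0)(J)/\Lambda(J)$. Then $I(K_v)>\frac12\beta_0|v|^2>B(K_v)$. So for large $m_2$ and small $x_0$,
\begin{equation}\label{reserve}
\Theta(J)+I(J)-\Omega(x)(J)\ge c|J|^2\qquad(J\text{ tangential},\ |x|\le x_0),
\end{equation}
with $c$ independent of $m_1$, $m_2$ and $x_0$.

\begin{lemma}\label{positive}
One may fix $m_1,m_2,x_0$ so that the following hold, with $A$ as in Lemma \ref{coupling}, $\Lambda(V)=1$, $\sigma>0$, $r\le0$ and $|x|\le x_1$. Here $\chi\in[0,1]$, and $\chi=0$ unless $r=0$.\\
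\textbf{(a)} $\cQ$ is positive semidefinite. It is definite unless $V$ is some $\nabla b_\xi$ and $\chi=1$.\\
\textbf{(b)} Let $r=0$ and $V$ be near $V_*$, with $p>0$. With $A^0$ in place of $A$, and if $z=0$ or $v_2=0$,
\[
\cQ(K_v+\alpha,\zeta)\ge c\big((|z|^2+1-\chi)|v|^2+|\alpha|^2\big).
\]
\end{lemma}

\begin{proof}
The last term of \eqref{limit} may be dropped. Lemma \ref{model} gives $A\ge c|J^\perp|^2$. For small $\sigma$ it gives $A\ge c|J^\perp|^2/\sigma$, because $T\le C\sigma$.

The form $Z-\sigma x\cdot\Gamma'$, evaluated on $(V,J)$, equals $(f-\Gamma(V))\cdot W^0_x(J,V)$. Moreover $f=\Gamma(V)-\sigma\Gamma'(V)+O(\sigma^2)$. Splitting $J$ along $V$ and $V^\perp$ therefore gives
\[
Z=O(\sigma|J|^2+|J^\perp|^2),\qquad Z|_{r=0}=\sigma I(J)+O(\sigma^2|J|^2+|J^\perp|^2).
\]
Also $Z\ge0$ for $r\le-3$. So for large $m_1$ and every $m_2\ge0$, the form $\cQ_0=A+\sigma w'\Theta+Z$ is positive definite on tangential vectors. Fix such an $m_1$, large enough also that
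\begin{equation}\label{m1}
w'\Theta>x_1|\Gamma'|,\qquad w''\Theta>|\Gamma||\Gamma''|+2|\Gamma'|^2,\qquad\Omega(x)>0
\end{equation}
on tangential $J$ with $\Lambda(J)=1$, for $-3\le r\le0$ and $|x|\le1$.

At $r=0$ one has $\cQ\ge(1-\chi)\cQ_0+\chi\cQ_1$, where $\cQ_1=\cQ_0-\sigma\Omega(x)$. Only $|x|\le x_0$ matters for $\cQ_1$. By \eqref{reserve} and the expansion of $Z$, $\cQ_1>0$ for $\sigma\le\sigma_1$, where $\sigma_1$ does not depend on $m_2$ or $x_0$.

At $x=0$, one has $\cQ_1(K_v)=P_V(v)$, and $m_2$ enters $\cQ_1$ only through $\sigma m_2|\alpha|^2$. Consider the compact set of $V$ with $\sigma\ge\sigma_1$ outside a neighborhood of the circle of the $\nabla b_\xi$. There $A$ is continuous, so Lemma \ref{coupling}(a) gives $\cQ_1>0$ for large $m_2$ and small $x_0$.

Near $V_*$, use $A\ge A^0+G$ and $G(K_v+\alpha)\ge\frac12G(K_v)-C|\alpha|^2$. At $V_*$ and $x=0$, the part of $\cQ_1$ built from $A^0$ has no $(K_v,\alpha)$ term. Indeed, $\Hess(\xi\cdot\theta)$ vanishes on tangential vectors, by invariance under the rotation $-1$. The $x$-derivative of $\cQ_1(K_v)$ also vanishes there, since $\Gamma(0)+\Gamma'(0)=(c_0-8\beta/c_0)\eta^2$ on $K_v$. For large $m_2$, Lemma \ref{coupling}(b) now gives
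\[
\cQ_1\ge c(|z|^2|v|^2+|\alpha|^2)-C|x|^2|v|^2 .
\]
The same holds for $A^0$ in the two cases in (b). Since $1-\chi\ge c|x|^2/x_0^2$ for $|x|\le x_0$, the term $(1-\chi)\cQ_0$ absorbs the error when $x_0$ is small. Take also $x_0\le c_0/8$.
\end{proof}

\noindent Write $a=(\hat r,y,x)$. Let $\cQ^\ell(a,z)$ be $\Hess F$ at $a$ when the entering vector $V$ has $p>0$, deviation $z$ (computed for $V/|p|$), and $A=A^0$. For $z=0$ it is $\Hess\hat b_1$. Parametrize vectors with zero $r$-velocity by their momentum $v$, their $y$-velocity $\alpha$, and $\zeta$, and continue to write $K_v$ for $(v,0,0)$. Let $q^\ell(a,z)(v)$ be the minimum of $\cQ^\ell(a,z)$ over $(\alpha,\zeta)$.

\begin{lemma}\label{tuning}
There is a choice of $\tau=\tau(\ell)\to0$ such that every $K_v$ is a null vector of $\cQ^\ell(0,0)$ and, for small $\ell$, $a$, $\rho$ and $z'$,
\begin{equation}\label{local}
q^\ell(a,\rho z_1+z')(v)\ge c|a|^2|v|^2-C|\rho|v_2^2-C|z'||v|^2 .
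\end{equation}
\end{lemma}

\begin{proof}
Impose, at $a=0$ and $z=0$, the vanishing of
\begin{gather*}
\cQ^\ell(K_1),\quad\cQ^\ell(K_1,\alpha=1),\quad\partial_{\hat r}\cQ^\ell(K_1),\quad\partial_{\mathrm{Re}\,x}\cQ^\ell(K_1),\\
\partial_{\mathrm{Re}\,y}\cQ^\ell(K_1),\quad\partial_{\mathrm{Re}\,y}\cQ^\ell(K_i),\quad\partial_\rho\cQ^\ell(K_1).
\end{gather*}
These vanish for $\ell=\tau=0$. At $\ell=0$ and $V=V_*$, the term $W_\tau$ enters \eqref{second} in the first six quantities only through $\partial_VW_\tau$. The $y$-velocity of $V_*$ is $-\frac12$. So those six quantities equal
\[
\tfrac14\tau_1+\tfrac12\tau_2,\quad\tfrac12(\tau_1+\tau_2),\quad\tfrac12\tau_3,\quad\tfrac14\tau_4,\quad-\tfrac14(\tau_5+\tau_6),\quad-\tfrac14(\tau_5-\tau_6).
\]
The seventh has nonzero $\tau_7$-derivative by Lemma \ref{coupling}(c). The implicit function theorem gives $\tau(\ell)$.

Now $\Hess\hat b_\xi=\Hess\Phi+\Hess(\xi\cdot\theta)$. By $O(2)$-invariance, at $a=0$:
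\begin{itemize}
\item its value on $K_v$, and the $\hat r$-derivative of that value, are multiples of $|v|^2$;
\item the $x$-derivative of that value is a multiple of $x\cdot v^2$;
\item the $y$-derivative is a combination of $(\xi\cdot y)|v|^2$ and $(\xi y)\cdot v^2$;
\item its value on $(K_v,\alpha)$ is a multiple of $v\cdot\alpha$.
\end{itemize}
All of these therefore vanish. On $(K_v,\zeta)$, the form $\Hess\Phi$ vanishes by invariance under $-1$. The form $\Hess(\xi\cdot\theta)$ there is given by $\partial_x\partial_pH$. This is zero because, at $a=0$, no term of $H$ that is linear in $x$ involves $p$. So each $K_v$ is null.

It follows that $q^\ell$ and $\partial_aq^\ell$ vanish at the origin. The derivative $\partial_\rho q^\ell$ has no $v_1^2$ term by the seventh condition, and no $v_1v_2$ term by reflection symmetry. Let $q_2^\ell$ be the part of $q^\ell(a,\rho z_1)$ that is quadratic in $(a,\rho)$. By Lemma \ref{positive}(b), $q_2^0(v)>0$ whenever $(a,\rho)\ne0$, $v\ne0$ and $\rho v_2=0$. By homogeneity and compactness,
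\[
q_2^\ell(v)+C\rho^2v_2^2\ge c(|a|^2+\rho^2)|v|^2
\]
for $\ell=0$, and hence for small $\ell$. Taylor's theorem gives \eqref{local}.
\end{proof}

\subsection{Short geodesics}

From now on $\tau=\tau(\ell)$.

\begin{lemma}\label{short}
\textbf{(a)} There are $\sigma_2,C>0$ such that, for small $\ell$, a geodesic in $\mathcal D^+$ that ends in the layer with $\sigma\le\sigma_2$ has duration $T\le C(\max\{\sigma,0\}+\delta^{1/2})$.\\
\textbf{(b)} Along any sequence of geodesics in $\mathcal D^+$ with $\ell\to0$ and $T\to0$, one has $Q_\gamma(J,\zeta)\ge M|J|^2+c|\zeta|^2$, where $M\to\infty$.
\end{lemma}

\begin{proof}
The metric scaled by $\delta^{-2}$ has bounded curvature, as one sees in the coordinates $(\theta/\delta,r,y,\delta^{1/2}x)$. So both claims hold if $T\le c_1\delta$, for a small $c_1$. Otherwise $\zeta$ is bounded, since $x$ and $x''$ are. Then the $Y$-velocity $V$ has $\Lambda(V)=1+O(\delta)$ and $\dot V=O(1)$.

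Consider a geodesic of duration $T\le t_0$ that meets the layer and has $|\sigma|\le t_0$ somewhere, where $t_0$ is small. Then $x''=x+\Gamma(V)+O(\ell)$, and $\Gamma(V)$ varies slowly in $s$. Therefore
\begin{equation}\label{slow}
|x+\Gamma(r)(V)|\le C(e^s+e^{-s-T/\delta}+t_0+\ell).
\end{equation}
Such a geodesic spends a bounded amount of $s$-time in the core. Indeed, if $V$ is close to some $K_v$, then $|\Gamma(V)|\ge x_0$ for $r\geq-\frac14$, and \eqref{slow} applies. If not, $y$ moves in a nearly fixed direction at a speed bounded below.

(a) On such a geodesic, $\ddot\phi=\Hess_Y\phi(V)+\partial_rW(V)+O(t_0)+o(1)$. By \eqref{m1}, this is at least $c$ outside the core, and it is bounded inside. At the end, $\phi\ge\frac12-4\delta$ and $\dot\phi=\sigma+O(\delta^{1/2})$. Throughout, $\phi\le\frac12+\delta\ell$. Integrating backward gives the bound on $T$. For $\sigma_2$ much smaller than $t_0$, this also excludes $T>t_0$. If $\sigma<-t_0$, then $T=O(\delta)$ directly.

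(b) Pass to a subsequence along which $V$ converges. The Lagrangian is
\[
L_Y+\delta\big(\tfrac12|x'|^2+W(V)\big)+O(\delta^2).
\]
Vary the $Y$-coordinates by $\delta\mu$ and $x$ by $\nu$, both zero initially, and divide the second variation by $\delta^2$. The terms containing one factor of $\mu'$ are $O(|\mu'|(|\mu|+|\nu|))$. So the index form is at least
\begin{multline*}
\int\big(c\delta^{-1}|\mu'|^2+|\nu'|^2+d^2W(\mu,\nu)\big)\,ds\\
-o(1)\Big(\sup|\mu|^2+\int|\nu|^2\Big)-C|\mu(0)|\big(|\mu(0)|+|\nu(0)|\big).
\end{multline*}
Here $d^2W$ is the Hessian of $W(V)$ in $(r,y,x)$, and the last term comes from the Christoffel symbols. Note that
\[
\delta^{-1}\int|\mu'|^2\ge T^{-1}\sup|\mu|^2.
\]
It is therefore enough to prove
\[
\int d^2W\ge c\int|\nu|^2-C\sup|\mu|^2-o(1)\,\delta^{-1}\int|\mu'|^2 .
\]
Up to negligible terms, and to terms that are bounded and supported in the core,
\[
d^2W=|\nu|^2+2\mu_r\Gamma'\cdot\nu+\mu_r^2\big(x\cdot\Gamma''+w''\Theta-\ell^{-1}\Omega\,\partial_{\hat r}\chi\big),
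\]
with all forms evaluated on $V$. If the limit of $V$ is not a tangential vector at $n_0$, the geodesic spends $s$-time $O(1)$ in the layer and $O(\ell)$ where $\chi\ne0$. The claim follows.

Suppose the limit is tangential. Fix a small $\epsilon>0$, complete the square in $\nu$, and use \eqref{slow} with $t_0\to0$. This leaves $\epsilon|\nu|^2$, an error with integral $O(\sup|\mu|^2)$, and
\[
\mu_r^2\big(\mathcal E(r)-\ell^{-1}\Omega\,\partial_{\hat r}\chi\big),\qquad\mathcal E=w''\Theta-(\Gamma\cdot\Gamma')'-C\epsilon\,1_{\{r\ge-3\}} .
\]
By \eqref{m1}, $\mathcal E\ge0$. By \eqref{reserve},
\begin{equation}\label{budget}
\int_{-4}^0\mathcal E\,dr=\Theta+I-O(\epsilon)\ge\sup_{|x|\le x_0}\Omega(x)+c .
\end{equation}

Consider the times at which $\chi\ne0$. Those with $\sigma\le\delta^{1/3}$ occur within time $C\delta^{1/3}$ of the start, by (a). At those times $|\mu|^2\le C\delta^{1/3}\delta^{-1}\int|\mu'|^2$. Their total cost is $O(\delta^{1/3}/\ell)\,\delta^{-1}\int|\mu'|^2$, and $\delta^{1/3}/\ell\to0$.

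Those with $\sigma>\delta^{1/3}$ lie in a final outward crossing of the layer. During it, $\sigma$ is constant up to a factor $1+o(1)$, and the squared oscillation of $\mu$ is at most $C\sigma^{-1}\int|\mu'|^2$. Replacing $\mu_r$ by $\mu_r(0)$ in this crossing costs an arbitrarily small multiple of $\mu_r(0)^2/\sigma$, plus $C\sigma^{-2}\int|\mu'|^2=o(\delta^{-1})\int|\mu'|^2$. Since $\chi_1$ rises only once, the term in $\chi$ then costs at most $\mu_r(0)^2\sigma^{-1}\sup\Omega$, up to a factor $1+o(1)$. By \eqref{budget}, the term in $\mathcal E$ pays for it. If instead the geodesic starts during this crossing, then $|\mu(0)|$ is itself bounded by the oscillation, and the cost is negligible.
\end{proof}

\subsection{Absence of focal points}

Let $\mathcal C$ be the part of $\mathcal D^+$ where $\Phi\ge\frac12+\frac12\delta\ell$ or $|x|\ge x_1-1$. Note that $\chi=0$ on $\mathcal C$.

\begin{lemma}\label{nofocal}
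For small $\ell$, every geodesic in $\mathcal D^+$ has $A_\gamma>0$ on the normal space of its final velocity. The bound is uniform over geodesics that end in $\mathcal C$. Moreover, $\Hess\Phi>0$ on $\mathcal C$.
\end{lemma}

\begin{proof}
Take any sequence of geodesics with $\ell\to0$. It suffices to prove positivity along a subsequence, with a lower bound independent of the index when the endpoints lie in $\mathcal C$. By Lemma \ref{short}(b), assume the durations are bounded below. By Lemma \ref{short}(a), a geodesic that ends in the layer then does so in a final crossing with $\sigma\ge c$. All its other visits to the layer end by a time $t_1$ that is within $O(\delta^{1/2})$ of the start. Let $T\ge c$ be the duration of the piece outside the layer that follows $t_1$.

On that piece, $H=H_Y(1-\delta\eps^2|x|^2)+\frac12\delta|\zeta|^2$. Rescale so that $\Lambda=1$. The piece projects to a reparametrized geodesic of $Y$, and $x''=x$. Let $S$ be the distance in $Y$ from a point slightly before the start of that geodesic, scaled so that $\Lambda(dS)=1$. Let $h(t,x)$ be the solution of
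\[
\delta h_t+\tfrac12|h_x|^2=\tfrac12|x|^2
\]
that is quadratic in $x$, has $h_x=\zeta$ along the geodesic, and has $h_{xx}=\tanh((t-t_1)/\delta)$. Then $S+\delta^2h-t/(2\eps^2)$ solves the Hamilton--Jacobi equation. Its Hessian on $(J,\zeta)$ is
\[
(1-\delta\eps^2|x|^2)^2\Hess S(J)-2\Lambda(J,V)\,x\cdot\zeta+h_{xx}|\zeta|^2+\Lambda(J)\,x\cdot h_x .
\]
By Lemma \ref{short}(b), this is at most $Q$ at time $t_1$, provided the source of $S$ approaches the start slowly enough. By Lemma \ref{comparison}, the inequality persists. At the end of the piece, $h_{xx}-1$ and $h_x-x$ are $O(e^{-T/\delta})$. There, up to an error of that size,
\begin{equation}\label{outer}
Q\ge(1-\delta\eps^2|x|^2)^2\Hess S(J)+|\zeta-\Lambda(J,V)x|^2+|x|^2\Lambda(J^\perp).
\end{equation}
The right side is $\Hess(S+\frac12\delta^2|x|^2)$. If the geodesic ends outside the layer, Lemma \ref{model}(c) finishes the proof.

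Otherwise apply Lemmas \ref{comparison} and \ref{crossing}, and pass to a limit. If $T$ stays bounded, $\Hess S$ converges to the form of a finite geodesic in $\{\phi\le\frac12\}$. This is at least the form $A$ of Lemma \ref{coupling}, and is strictly larger on $V^\perp$ if $V=\nabla b_\xi$. So the limit form is positive definite by Lemma \ref{positive}(a). If $T\to\infty$, rotate so that $p>0$. Then $V\to V_*$ and $\Hess S\ge A^0\to\Hess b_1$. The limit form is again positive definite unless $a\to0$.

It remains to treat $T\to\infty$ and $a\to0$. Let $T$ now denote the duration of the geodesic of $Y$, normalized by $p=1$. Lemma \ref{model}(b) adds two squares to $A^0$, and Lemma \ref{comparison} carries them across the layer. Write a vector with zero $r$-velocity as the minimizer defining $q^\ell(v)$ plus a remainder $e$ in the $(\alpha,\zeta)$ directions. The minimizer is $K_v+O(|a|+|z|)|v|$. Then
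\[
A_\gamma\ge q^\ell(a,z)(v)+c|e|^2+ce^{-2\lambda_1T}\tilde\omega_1^2+cT^{-3}\tilde\omega_2^2-O(e^{-cT/\delta})(|v|^2+|e|^2),
\]
where $\tilde\omega_j$ are the transported covectors. As in Lemma \ref{coupling}, at $a=z=l=0$ the values $\tilde\omega_1(K_1)$ and $\tilde\omega_2(K_i)$ are bounded away from zero. There $\tilde\omega_2(K_1)=0$ by reflection symmetry. Hence
\begin{gather*}
\tilde\omega_1^2\ge cv_1^2-C(v_2^2+|e|^2),\\
\tilde\omega_2^2\ge cv_2^2-C|e|^2-C(|a|^2+T^2e^{-2\lambda_1T})v_1^2 .
\end{gather*}
Now use \eqref{local} with $\rho=O(e^{-\lambda_1T})$ and $z'=O(e^{-\lambda_2T})$. Because $\lambda_2>2\lambda_1$, all the negative terms are absorbed for large $T$, and
\[
A_\gamma\ge c\big(|a|^2|v|^2+e^{-2\lambda_1T}v_1^2+T^{-3}v_2^2+|e|^2\big)>0 .
\]

Finally, \eqref{outer} is an equality for $\Hess\hat b_\xi$, with $S=b_\xi$. So \eqref{hessb} and Lemmas \ref{crossing} and \ref{positive} show that, on $\mathcal C$, this Hessian is positive semidefinite with only $\nabla\hat b_\xi$ as a null direction. Averaging over $\pm\xi$ gives $\Hess\Phi>0$.
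\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Fix a small $\ell$, and take $\theta$ modulo a lattice. Let $\mathcal D$ be the set on which a regularized maximum of
\[
\Phi-\tfrac12-\tfrac34\delta\ell\qquad\text{and}\qquad|x|^2-(x_1-\tfrac12)^2
\]
is nonpositive. If the regularization is fine enough, $\partial\mathcal D$ lies in $\mathcal C$ and in the interior of $\mathcal D^+$. It is strictly convex, by Lemma \ref{nofocal} and the choice of $x_1$. Both functions are convex in $(n,x)$, so $\partial\mathcal D\cong T^2\times S^4$. Its Whitehead group vanishes \cite{BHS}. By Lemmas \ref{nofocal} and \ref{closing}, $\mathcal D$ embeds isometrically in a closed seven-manifold with no focal points.

The torus $\{n=n_0,\ x=0\}$ lies in $\mathcal D$. It is flat, and its tangent vectors are the $K_v$. Up to sign, its second fundamental form on $K_v$ is the $(n,x)$-acceleration of the geodesic with initial vector $K_v$. The $y$-component vanishes by invariance under $-1$. The $r$-component vanishes because $\Hess\Phi(K_v)=0$, by Lemma \ref{tuning}. The $x$-component is
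\[
\delta^{-2}W_x(K_v)=\delta^{-2}\big(\tfrac14c_0+o(1)\big)v^2,
\]
an exact multiple of $v^2$ by symmetry. It is nonzero, and it is trace-free because $K_1$ and $K_i$ are orthogonal and of equal length. So the torus is minimal and not totally geodesic. Products with flat tori give the higher dimensions.
\end{proof}

\noindent Theorem \ref{ontaneda} is used only to make the target compact. Without it, the same proof gives a complete example on $T^2\times\R^5$, in which the minimal torus is homotopic to the totally geodesic torus $\{n=0,\ x=0\}$.

\end{document}
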